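\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\algsetup{indent=2em}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On Nonnegative Integer Matrices and\\ Killing Words of Nearly Cubic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite set of $n \times n$-matrices over the nonnegative integers whose joint spectral radius is at most one.
We show that some product of $O(n^3 \log^4 n)$ of these matrices has the least rank among all their products, and that such a product can be found in polynomial time.
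The best previous bound, due to Kiefer and Mascle, was $O(n^5)$.
In particular, if an unambiguous automaton with $n$ states has a killing word, then it has one of length $O(n^3 \log^4 n)$.
For strongly connected unambiguous automata of rank $r \ge 1$ we obtain the bound $O(n^3 \log (r+1))$, which improves Carpi's $O(r n^3)$.
The exponent~$3$ in our main result cannot be lowered without also lowering it in the best known bound for the {\v{C}}ern{\'y} conjecture.
\end{abstract}

\section{Introduction} \label{sec-intro}

Write $\N = \{0,1,2,\ldots\}$, and let $\M \subseteq \N^{n \times n}$ be a finite nonempty set of matrices.
The products of matrices from~$\M$, including the empty product, form a monoid~$\MM$.
Their exponential growth rate is the \emph{joint spectral radius}
\[
 \rho(\M) \ := \ \lim_{k \to \infty} \max \{\lVert M_1 \cdots M_k\rVert^{1/k} : M_1, \ldots, M_k \in \M\}\,.
\]
Kiefer and Mascle~\cite{KM} proved that if $\rho(\M) \le 1$, then the minimum rank in~$\MM$ is attained by a product of at most $\frac1{16} n^5 + \frac{15}{16} n^4$ matrices, and that this product can be computed in polynomial time.
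We lower the exponent from $5$ to~$3$, at the price of a polylogarithmic factor:

\begin{theorem} \label{thm-main}
There is an absolute constant~$c$ with the following property.
For every $n \ge 1$ and every finite nonempty $\M \subseteq \N^{n \times n}$ with $\rho(\M) \le 1$, the minimum rank in~$\MM$ is attained by a product $M_1 \cdots M_\ell$ with $M_1, \ldots, M_\ell \in \M$ and
\[
 \ell \ \le \ c\, n^3 \log^4 (n+1)\,.
\]
Given~$\M$, such a sequence $M_1, \ldots, M_\ell$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{example}
Let $\M = \{A, B\}$ with
\[
A \ = \ \begin{pmatrix} 0 & 1 & 1 \\ 1 & 0 & 0 \\ 0 & 0 & 1 \end{pmatrix}
\quad \text{and} \quad
B \ = \ \begin{pmatrix} 0 & 0 & 0 \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}.
\]
The entries of a product grow at most linearly with its length, so $\rho(\M) \le 1$.
The monoid is infinite, as $A^{2k}(1,3) = k$.
Every product has a~$1$ in its bottom right corner, and $BAB$ has no other nonzero entry.
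So the minimum rank is~$1$.
All shorter products have rank at least~$2$.
\end{example}

We index the matrices by a finite alphabet~$\Sigma$.
This gives a monoid morphism $M : \Sigma^* \to \MM$, and products become words.
The length of a word~$w$ is~$|w|$, and $\varepsilon$ is the empty word.
In these terms, Theorem~\ref{thm-main} provides a word~$w$ of nearly cubic length for which $M(w)$ has minimum rank.

\subsubsection*{Automata definitions}

An \emph{automaton}~$\A$ consists of a set~$Q$ of $n$ states and a matrix $M(a) \in \{0,1\}^{Q \times Q}$ for each $a \in \Sigma$.
It has an $a$-labelled transition from $p$ to~$q$ if $M(a)(p,q) = 1$.
Thus $M(w)(p,q)$ counts the $w$-labelled paths from $p$ to~$q$.
The automaton is an \emph{unambiguous finite automaton (UFA)} if this number never exceeds~$1$.
It is \emph{strongly connected} if there is a path from every state to every state.
A word~$w$ with $M(w) = 0$ is a \emph{killing word}.
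The \emph{rank} of~$\A$ is the least rank of a matrix~$M(w)$, and the words that attain it are the \emph{minimum-rank words}.
As observed in~\cite{KM}, Theorem~\ref{thm-main} reduces to the case of strongly connected UFAs.

\subsubsection*{Short killing words}

The shortest killing word of an arbitrary automaton can have length $2^n-1$, see~\cite{Ryzhikov24}, so some hypothesis such as $\rho(\M) \le 1$ is needed.
For UFAs the bound of~\cite{KM} is, to our knowledge, still the best one available; it is quoted as such in the recent articles~\cite{KR,CC}.
Chandelkar and Chadha~\cite{CC} obtained the bound $4n^2-3n$ under the additional assumption that each strongly connected component has a state that lies on all of its cycles.
That assumption holds for the flower automata of finite codes.
Our main technical result needs no assumption of this kind:

\begin{theorem} \label{thm-killing}
Given a strongly connected UFA with $n \ge 2$ states that has a killing word, one can compute in polynomial time a killing word of length $O(n^3 \log^4 n)$.
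\end{theorem}

\subsubsection*{Short minimum-rank words}

For strongly connected UFAs of rank $r \ge 1$, Carpi~\cite{Carpi} proved in 1988 that there is a minimum-rank word of length at most $\frac12 r n (n-1)^2 + (2r-1)(n-1)$.
This is of order~$n^4$ when $r$ is linear in~$n$.
Kiefer and Ryzhikov~\cite{KR} gave faster algorithms for this case, and they showed that some minimum-rank word has a straight-line program of size $O(n^2)$.
The bound on the length of that word is again $O(n^4)$.
We make the dependence on the rank logarithmic:

\begin{theorem} \label{thm-rank}
Given a strongly connected UFA with $n \ge 2$ states and rank $r \ge 1$, one can compute in polynomial time a minimum-rank word of length at most $(n^3 + 3 n^2)(1 + \ln r)$.
\end{theorem}

\subsubsection*{Where do the savings come from?}

The killing word of~\cite{KM} is built by three nested loops, each with up to linearly many iterations, from words of quadratic length.
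The innermost loop produces what we call an \emph{isolating word}.
We keep the basic step of that loop, but we select the steps by the greedy rule for set cover~\cite{Johnson,Lovasz}.
If the rank~$r$ is positive, then $O(\frac{n}{r} \log (r+1))$ steps suffice, and Theorem~\ref{thm-rank} follows.

For Theorem~\ref{thm-killing} we replace the two outer loops by a probabilistic construction that works on the paths from all states at once.
Linear algebra yields a word $a_1 \cdots a_N$ in which each factor~$a_j$ starts a new bundle of paths that never meets the earlier bundles.
There is room for only $n$ bundles, so many of them die out.
We use this to find a factor of $a_1 \cdots a_N$ that, when truncated at random, decreases a quadratic potential by an amount nearly proportional to its length.
In the end the random choices are removed by the method of conditional expectations~\cite{AS}.

Several ingredients are taken from earlier work.
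Lemma~\ref{lem-pair}, the linear-algebra step in Lemma~\ref{lem-batch} (which goes back to Sch\"utzenberger~\cite{Schutzenberger}), and the reductions in Section~\ref{sec-main} are from~\cite{KM}.
The block structure of minimum-rank matrices in Lemma~\ref{lem-blocks} is classical; see \cite{Cesari,Carpi,KR}.
Averaging over words, and words that avoid a given state, are established tools for synchronizing automata~\cite{Steinberg,Szykula18}.
Averaging and conditional expectations are also used, in a different way, in~\cite{CC}.
The dyadic decomposition in Lemma~\ref{lem-variance} is modelled on the proof of the Rademacher--Menshov inequality.

\subsubsection*{How far is the bound from optimal?}

The reset words of a synchronizing deterministic automaton are its minimum-rank words.
The {\v{C}}ern{\'y} conjecture predicts a reset word of length at most $(n-1)^2$, but the best known upper bound is cubic~\cite{Shitov,Szykula26}.
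So a bound $O(n^{3-\epsilon})$ in Theorem~\ref{thm-main} would be a major advance on that conjecture.
The known lower bounds are quadratic, also for killing words~\cite{Rystsov}.
Berstel and Perrin~\cite{BP} conjectured a quadratic upper bound for UFAs, and this remains open.
We have not tried to optimize the constant~$c$ or the power of the logarithm.

\subsubsection*{Organization of the article}

Sections \ref{sec-rank}, \ref{sec-killing} and~\ref{sec-main} prove Theorems \ref{thm-rank}, \ref{thm-killing} and~\ref{thm-main}, in this order.
The tools of Section~\ref{sub-isolating} serve for the first two proofs.

\section{Proof of Theorem~\ref{thm-rank}} \label{sec-rank}

In this section and the next, $\A$ is a strongly connected UFA with $n \ge 2$ states.

\subsection{Cliques and Isolating Words} \label{sub-isolating}

Nothing is assumed about the rank of~$\A$ in this subsection.
We use the notation of~\cite{KM}.
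Let $p w := \{q : M(w)(p,q) = 1\}$ and $w q := \{p : M(w)(p,q) = 1\}$, and for $X \subseteq Q$ let $X w := \bigcup_{p \in X} p w$.
A state~$p$ \emph{survives}~$w$ if $p w \ne \emptyset$, and it is \emph{reached by}~$w$ if $w p \ne \emptyset$.
Two distinct states $p, p'$ are \emph{coreachable} if $\{p,p'\} \subseteq s w$ for some state~$s$ and some word~$w$.
They are \emph{mergeable} if $p w \cap p' w \ne \emptyset$ for some word~$w$.
For all $p,q \in Q$ fix a word $u_{p,q}$ with $q \in p u_{p,q}$ and $|u_{p,q}| \le n-1$.

Reversing all transitions of~$\A$ gives the \emph{reverse automaton}.
It is a strongly connected UFA of the same rank, in which coreachability and mergeability are interchanged.

A \emph{clique} is a set of pairwise coreachable states.
For instance, every set~$p w$ is a clique.
Two sets $X, Y \subseteq Q$ are \emph{apart} if $X w \cap Y w = \emptyset$ for all words~$w$.
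Equivalently, they are disjoint and no state of~$X$ is mergeable with a state of~$Y$.
If $X, Y$ are apart, then so are $X w, Y w$.
Words also preserve cliques:

\begin{lemma} \label{lem-clique}
Let $p, p'$ be coreachable and $w \in \Sigma^*$.
Then $p w \cap p' w = \emptyset$, and each state of~$p w$ is coreachable with each state of~$p' w$.
Hence coreachable states are not mergeable, and for every clique~$R$ the set $R w$ is a clique and is the disjoint union of the sets $p w$ with $p \in R$.
\end{lemma}
\begin{proof}
Let $\{p,p'\} \subseteq s u$.
A state in $p w \cap p' w$ would be the end of two $u w$-labelled paths from~$s$.
So the two sets are disjoint, and both are contained in $s u w$.
\end{proof}

Set $\lambda := \frac12 (n+2)(n-1)$.
The following words are the basic building blocks.

\begin{lemma}[\cite{KM}] \label{lem-pair}
One can compute in polynomial time the coreachable pairs $(s,p)$ and, for each of them, a word $x_{s,p}$ with $s x_{s,p} \supseteq \{s,p\}$ and $|x_{s,p}| \le \lambda$.
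\end{lemma}
\begin{proof}
Consider the graph on the subsets of~$Q$ of size one or two that has an $a$-labelled edge from $X$ to~$Y$ whenever $Y \subseteq X a$.
By strong connectivity, distinct states $s,p$ are coreachable if and only if this graph has a path from $\{s\}$ to $\{s,p\}$.
There are $\lambda+1$ vertices, so breadth-first search finds such a path with at most $\lambda$ edges.
\end{proof}

A word~$z$ \emph{isolates} a state~$q$ if $q$ survives~$z$ and no state coreachable with~$q$ survives~$z$.
Dually, a word~$y$ \emph{co-isolates}~$q$ if $q$ is reached by~$y$ and no state mergeable with~$q$ is reached by~$y$.
We will use these words through the next lemma.

\begin{lemma} \label{lem-isolate}
Let $z$ isolate~$q$, let $y$ co-isolate~$q$, and let $R$ be a clique.
\begin{enumerate}
\item[(a)] For every state~$p$, the word $u_{p,q} z$ isolates~$p$ and the word $y u_{q,p}$ co-isolates~$p$.
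\item[(b)] If $q \in R$, then $R z = q z$.
\item[(c)] If $q \in R y$, then $R y z = q z$. Otherwise $R y z$ and $q z$ are apart.
\end{enumerate}
The statements that mention only one of $y, z$ do not need the other.
\end{lemma}
\begin{proof}
(a) We have $p u_{p,q} z \supseteq q z \ne \emptyset$.
If $p'$ is coreachable with~$p$, then by Lemma~\ref{lem-clique} all states of $p' u_{p,q}$ are coreachable with~$q$, so they do not survive~$z$.
The claim about~$y$ is dual.

(b) No state of $R \setminus \{q\}$ survives~$z$.

(c) If $q \in R y$, apply~(b) to the clique~$R y$.
Otherwise $R y$ contains neither~$q$ nor a state mergeable with~$q$, so $R y$ and $\{q\}$ are apart.
\end{proof}

For $X \subseteq Q$ let $D(X)$ be the set of states that are coreachable with every state of~$X$.
Then $D(X) \cap X = \emptyset$, $D(\emptyset) = Q$ and $D(X \cup Y) = D(X) \cap D(Y)$.
For a clique~$X$, the elements of~$D(X)$ are the states by which $X$ can be enlarged.
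The following lemma either finds a short isolating word, or finds a short word after which small cliques can be enlarged in many ways.

\begin{lemma} \label{lem-greedy}
For each $s \in Q$ and $h \in \{1, \ldots, n\}$ one can compute in polynomial time a word $v = v_{s,h}$ with $|v| \le \lambda h \ln (e n/h)$ such that the following holds.
If $v$ does not isolate~$s$, then $h < n$, the set $D := D(s v)$ is nonempty, and every clique~$R$ with $s \in R$ satisfies
\[
 D(R v) \subseteq D \qquad \text{and} \qquad |D(R v)| \ > \ \Big(1 - \frac{|R|}{h}\Big) |D|\,.
\]
\end{lemma}
\begin{proof}
We compute $v$ greedily:
\begin{algorithmic}[1]
\STATE{$v := \varepsilon$}
\WHILE{some $p$ coreachable with $s$ has $|D(s v) \setminus D(p v)| \ge \max\{1, |D(s v)|/h\}$}
\STATE{$v := x_{s,p} v$}
\ENDWHILE
\RETURN $v$
\end{algorithmic}
Since $s x_{s,p} v \supseteq s v \cup p v$, we have $s \in s v$ throughout, and $D(s x_{s,p} v) \subseteq D(s v) \cap D(p v)$.
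So each iteration decreases $|D(s v)|$ by at least~$1$ and multiplies it by at most $1 - 1/h \le e^{-1/h}$.
Initially $|D(s v)| < n$.
After $\lceil h \ln(n/h) \rceil$ iterations we have $|D(s v)| \le h-1$, and at most $h-1$ further iterations can follow.
In total there are at most $h \ln (n/h) + h$ iterations, which gives the length bound.

Suppose the returned word~$v$ does not isolate~$s$.
Then some $p$ coreachable with~$s$ survives~$v$.
By Lemma~\ref{lem-clique}, $\emptyset \ne p v \subseteq D \setminus D(p v)$.
So $D \ne \emptyset$.
As the loop has stopped, $1 < |D|/h$, and so $h < n$.
Moreover, $|D \setminus D(p' v)| < |D|/h$ holds for all $p'$ coreachable with~$s$.
The claim about~$R$ follows, because $D(R v)$ is the intersection of~$D$ with the $|R|-1$ sets $D(p' v)$ for $p' \in R \setminus \{s\}$.
\end{proof}

In particular, $v_{s,n}$ always isolates~$s$.
Applied to the reverse automaton, the lemma yields co-isolating words.

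\subsection{Minimum-Rank Words}

Now suppose that $\A$ has rank $r \ge 1$.
Then an isolating word leads to a clique that can never be enlarged:

\begin{lemma} \label{lem-immortal}
If $z$ isolates~$q$, then $q z w \ne \emptyset$ and $D(q z w) = \emptyset$ for all $w \in \Sigma^*$.
\end{lemma}
\begin{proof}
Suppose $q z w = \emptyset$.
For a clique~$R$ and $s \in R$, Lemma~\ref{lem-isolate}(b) gives $R u_{s,q} z w = q z w = \emptyset$.
So every clique is mapped to~$\emptyset$ by some word.
Start with $w' = \varepsilon$, and as long as some~$p$ survives~$w'$, append to~$w'$ a word that maps the clique $p w'$ to~$\emptyset$.
Each step reduces the set of surviving states.
We end with a killing word, contradicting $r \ge 1$.

Now suppose $t \in D(q z w)$.
The word $u_{t,q} z$ isolates~$t$, so $q z w u_{t,q} z = \emptyset$.
We have just shown that this is impossible.
\end{proof}

A minimum-rank word can be assembled from $r$ copies of $y z$:

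\begin{lemma} \label{lem-blocks}
Let $z$ isolate~$q$ and let $y$ co-isolate~$q$.
From $y$ and~$z$ one can compute in polynomial time a minimum-rank word of length at most $r (n - 1 + |y| + |z|)$.
Further, there is a word~$w'$ with $|q z w'| \le n/r$.
\end{lemma}
\begin{proof}
We run the following algorithm:
\begin{algorithmic}[1]
\STATE{$w := \varepsilon$; \ $C := \emptyset$}
\WHILE{some $p \notin C$ survives $w$}
\STATE{$u := $ a word with $|u| \le n-1$ and $q \in p w u y$}
\STATE{$C := C \cup (w u y) q$; \ $w := w u y z$}
\ENDWHILE
\RETURN $w$
\end{algorithmic}
The word~$u$ exists by strong connectivity, since $p w$ and $y q$ are nonempty.
Each iteration adds~$p$ to~$C$, so the algorithm stops after some number $k \le n$ of iterations.

Let $C_i$ be the set $(w u y) q$ of the $i$th iteration.
Let $w_i$ be the word appended by all later iterations, and put $R_i := q z w_i$.
From now on $w$ is the returned word.
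By Lemma~\ref{lem-isolate}(c), we have $p w = R_i$ if $p \in C_i$, and otherwise $p w$ and~$R_i$ are apart.
For $i < j$ the state picked in iteration~$j$ lies in $C_j \setminus C_i$.
Hence $R_1, \ldots, R_k$ are pairwise apart.

Let $x$ be any word.
The sets $R_1 x, \ldots, R_k x$ are pairwise disjoint, and they are nonempty by Lemma~\ref{lem-immortal}.
Every state that survives~$w$ lies in some~$C_i$.
So the nonzero rows of $M(w x)$ are exactly the characteristic vectors of these sets, and $M(w x)$ has rank~$k$.
It follows that $M(w)$ has rank~$k$ and that $M(x)$ has rank at least~$k$.
Thus $k = r$.
The length bound follows, and one of the $r$ disjoint sets~$R_i$ has at most $n/r$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
By Lemma~\ref{lem-greedy} with $h = n$, words $y, z$ as in Lemma~\ref{lem-blocks} exist.
So there is a nonempty clique $R = q z w'$ of size $h \le n/r$.
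Let $s \in R$.
If $v_{s,h}$ did not isolate~$s$, then Lemma~\ref{lem-greedy} would give $D(R v_{s,h}) \ne \emptyset$, contradicting Lemma~\ref{lem-immortal}.
The function $h \ln (e n/h)$ is increasing for $0 < h \le n$.
Therefore, by trying all $s$ and~$h$, we can find a word of length at most
\[
 \ell \ := \ \lambda \frac{n}{r} (1 + \ln r)
\]
that isolates some state.
The same argument for the reverse automaton gives a word of length at most~$\ell$ that co-isolates some state.
By Lemma~\ref{lem-isolate}(a), the two states can be made equal at the cost of $n-1$ letters.
Now Lemma~\ref{lem-blocks} yields a minimum-rank word of length at most
\[
 r (2(n-1) + 2 \ell) \ = \ 2 r (n-1) + n (n+2)(n-1)(1 + \ln r) \ \le \ (n^3 + 3 n^2)(1 + \ln r)\,. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-killing}} \label{sec-killing}

In this section $\A$ has a killing word.
We construct a random word from right to left, as a concatenation of independent factors.
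Of the part already constructed we remember only, for each state, the expected number of paths that start there.
The goal is to make the sum of these numbers smaller than~$1$.

\subsection{Random Words and Weights}

A \emph{weight function} is a map $f : Q \to \Q_{\ge 0}$.
The \emph{weight} of $X \subseteq Q$ is $f(X) := \sum_{p \in X} f(p)$.
We call $f$ \emph{$\theta$-bounded} if every clique has weight at most~$\theta$.

A \emph{random word}~$\omega$ is given by a finite list of words with rational probabilities.
Viewing $f$ as a column vector, define the weight function $\omega f := \E[M(\omega)] f$.
If $\omega, \omega'$ are independent, then $\omega (\omega' f) = (\omega \omega') f$.
By Lemma~\ref{lem-clique},
\begin{equation} \label{eq-expectation}
 (\omega f)(R) \ = \ \E[f(R \omega)] \qquad \text{for every clique } R\,.
\end{equation}

A \emph{packing} is a set of nonempty cliques that are pairwise apart.
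If $\PP$ is a packing, then so is $\PP w := \{R w : R \in \PP\} \setminus \{\emptyset\}$, and distinct members of~$\PP$ have disjoint images.
Write $[x]_+ := \max\{x,0\}$.
We measure progress with two potentials, for $\theta > 0$:
\[
 L_\theta(f) \ := \ \max_{\PP} \sum_{R \in \PP} [f(R) - \theta]_+
 \qquad \text{and} \qquad
 V(f) \ := \ \max_{\PP} \sum_{R \in \PP} \big[f(R) - \tfrac{13}{16}\big]_+^2\,.
\]
Here $\PP$ ranges over all packings.
Note that $L_\theta(f) = 0$ if and only if $f$ is $\theta$-bounded.
The potentials occur only in the analysis, and our algorithm never evaluates them.

\begin{lemma} \label{lem-monotone}
For every random word~$\omega$ we have $V(\omega f) \le V(f)$.
If $f$ is $\theta$-bounded, then so is~$\omega f$.
\end{lemma}
\begin{proof}
The function $\varphi(x) := [x - \frac{13}{16}]_+^2$ is convex and $\varphi(0) = 0$.
By \eqref{eq-expectation} and Jensen's inequality, every packing~$\PP$ satisfies
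\[
 \sum_{R \in \PP} \varphi((\omega f)(R)) \ \le \ \E \sum_{X \in \PP \omega} \varphi(f(X)) \ \le \ V(f)\,.
\]
The second claim follows from~\eqref{eq-expectation}, as $R \omega$ is a clique.
\end{proof}

Next we fix the words that are used in the rest of the section.
Let $G \in \{1,2,4,\ldots\}$ be the least power of two such that, for some state~$s$, the word $v_{s,\min\{2G,n\}}$ from Lemma~\ref{lem-greedy} isolates~$s$.
Then $G \le n$.
Define $G'$ in the same way for the reverse automaton.
The killing words of the reverse automaton are the reversals of those of~$\A$, so we may assume that $G' \le G$.
By Lemmas \ref{lem-greedy} and~\ref{lem-isolate}(a), we can compute a state~$q$, a word~$z$ that isolates~$q$, and a word~$y$ that co-isolates~$q$, such that
\begin{equation} \label{eq-tau}
 \tau \ := \ n + |y| + |z| \ \in \ O(G n^2 \log n)\,.
\end{equation}
Put $Z := q z$.
This is a nonempty clique.
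Call a nonempty clique \emph{small} if it has at most $G/2$ states, and \emph{large} otherwise.

\subsection{Reducing the Weight of All Cliques}

For sizes below~$G$ the greedy algorithm has failed to isolate any state.
We turn this failure into a loss of weight:

\begin{lemma} \label{lem-small}
Let $f$ be $1$-bounded, let $s \in Q$, and let $g < G$ be a power of two.
One can compute in polynomial time a random word $\delta_{s,g}$ of length $O(g n^2 \log n)$ such that $(\delta_{s,g} f)(R) \le \frac34$ for every clique~$R$ with $s \in R$ and $|R| \le g$.
\end{lemma}
\begin{proof}
We first try to give $s$ a large weight:
\begin{algorithmic}[1]
\STATE{$w := \varepsilon$}
\WHILE{$f(s w) < \frac12$ and some $p$ coreachable with $s$ has $f(p w) \ge \frac1{4g}$}
\STATE{$w := x_{s,p} w$}
\ENDWHILE
\RETURN $w$
\end{algorithmic}
The set $s x_{s,p} w$ contains the disjoint sets $s w$ and~$p w$.
So each iteration increases $f(s w)$ by at least $\frac1{4g}$, and the returned word has length at most $2 g \lambda$.
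Let $R$ be a clique as in the statement.

Suppose first that $f(s w) < \frac12$.
Then $f(p w) < \frac1{4g}$ for all $p \in R \setminus \{s\}$, and hence $f(R w) \le \frac34$.
We take $\delta_{s,g} := w$.

Suppose now that $f(s w) \ge \frac12$.
By the minimality of~$G$, we have $2g < n$ and the word $v := v_{s,2g}$ does not isolate~$s$.
So $D := D(s v)$ is nonempty.
Choose $t \in D$ uniformly at random and put $\delta_{s,g} := v u_{t,s} w$.
By Lemma~\ref{lem-greedy}, we have $t \in D(R v)$ with probability more than $1 - |R|/(2g) \ge \frac12$.
In that case $R v \cup \{t\}$ is a clique and $t \notin R v$.
Since $f$ is $1$-bounded, Lemma~\ref{lem-clique} then gives
\[
 f(R v u_{t,s} w) \ \le \ 1 - f(t u_{t,s} w) \ \le \ 1 - f(s w) \ \le \ \tfrac12\,.
\]
For all other~$t$ this weight is at most~$1$.
So its expectation is at most~$\frac34$.
\end{proof}

The words $\delta_{s,g}$ become longer as $g$ grows, but a larger clique is more likely to contain a random state~$s$.
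The next lemma balances these two effects.
It deals with the large cliques by mapping them to~$Z$.

\begin{lemma} \label{lem-sweep}
Let $f$ be $1$-bounded.
One can compute in polynomial time a random word~$\sigma$ of expected length $O(n^2 \log^2 n)$ with the following property.
Whenever $\frac34 \le \gamma \le \theta \le 1$ and $\theta' := \theta - \frac{\theta - \gamma}{4n}$, we have:
\begin{enumerate}
\item[(a)] $L_{\theta'}(\sigma f) \le L_\theta(f) + \frac1{8G}$;
\item[(b)] $L_{\theta'}(\sigma f) \le L_\theta(f)$ if $f(Z) \le \gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $s \in Q$ uniformly at random.
Independently, choose each \emph{scale} $g \in \{1, 2, 4, \ldots, G\}$ with probability~$\frac1{2g}$, and no scale with the remaining probability~$\frac1{2G}$.
Put
\[
 \sigma \ := \ \begin{cases}
 \delta_{s,g} & \text{if the scale is } g < G\,, \\
 u_{s,q} z & \text{if the scale is } G\,, \\
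 \varepsilon & \text{if no scale is chosen.}
 \end{cases}
\]
By Lemma~\ref{lem-small} and~\eqref{eq-tau}, each of the $O(\log n)$ scales contributes $O(n^2 \log n)$ to the expected length.

Let $R$ be a nonempty clique.
If $R$ is small, let $g_R$ be the least power of two with $|R| \le g_R$; then $g_R < G$.
If $R$ is large, let $g_R := G$.
In both cases $|R| > g_R/2$.
So the event~$H$ that $s \in R$ and the scale is~$g_R$ has probability
\[
 \Pr(H) \ = \ \frac{|R|}{n} \cdot \frac1{2 g_R} \ \ge \ \frac1{4n}\,.
\]
If $R$ is small, then $\E[f(R \sigma) \mid H] \le \frac34 \le \gamma$ by Lemma~\ref{lem-small}.
If $R$ is large, then $H$ implies $R \sigma = Z$ by Lemma~\ref{lem-isolate}(b).
Thus $\E[f(R \sigma) \mid H] \le \gamma$ whenever $R$ is small or $f(Z) \le \gamma$.
Outside~$H$ we use the bound $f(R \sigma) \le \theta + [f(R \sigma) - \theta]_+$.
For such~$R$ this gives
\[
 (\sigma f)(R) \ \le \ \theta - \Pr(H) (\theta - \gamma) + \E [f(R \sigma) - \theta]_+ \ \le \ \theta' + \E [f(R \sigma) - \theta]_+\,.
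\]
For any other~$R$, which must be large, we still have
\[
 (\sigma f)(R) \ \le \ \theta + \E [f(R \sigma) - \theta]_+ \ \le \ \theta' + \frac1{16 n} + \E [f(R \sigma) - \theta]_+\,.
\]
Now let $R$ range over a packing~$\PP$.
The terms $\E [f(R \sigma) - \theta]_+$ add up to at most $L_\theta(f)$, since $\PP \sigma$ is always a packing.
This proves~(b).
The members of~$\PP$ are disjoint, so fewer than $2n/G$ of them are large.
This proves~(a).
\end{proof}

\subsection{Reducing the Weight of $Z$}

To use Lemma~\ref{lem-sweep}(b), we need a way to make $Z$ light.
Let $N = 2^d$ be the least power of two with $N \ge 2n$.
The following lemma is the only place where the killing word is used.

\begin{lemma} \label{lem-batch}
One can compute in polynomial time words $a_1, \ldots, a_N \in \Sigma^* y z$, each of length at most~$\tau$, such that the cliques
\[
 Z_{j,k} \ := \ Z a_{j+1} \cdots a_k \qquad (1 \le j \le k \le N)
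\]
have the following property: for each~$k$, the cliques $Z_{1,k}, \ldots, Z_{k,k}$ are pairwise apart.
Here $Z_{k,k} = Z$.
\end{lemma}
\begin{proof}
Suppose that $a_1, \ldots, a_{k-1}$ have been found, and let $T := \bigcup_{j < k} Z_{j,k-1}$.
It suffices to compute a word~$x$ with $|x| \le n$ and $q \notin T x y$, and to put $a_k := x y z$.
Indeed, by Lemma~\ref{lem-isolate}(c) each $Z_{j,k}$ with $j < k$ is then apart from~$Z$, and these cliques remain apart from each other.

The set~$T$ is a union of pairwise apart cliques, so no two of its states are mergeable.
Hence the number $\nu(x)$ of $x y$-labelled paths from $T$ to~$q$ is $0$ or~$1$ for every word~$x$.
Let $e_T$ be the characteristic row vector of~$T$, and put $e(x) := (e_T M(x), 1) \in \Q^{n+1}$.
Then $1 - \nu(x)$ is a linear function of~$e(x)$, and so is $e(x a)$ for each letter~$a$.

Start with $B := \{\varepsilon\}$.
While there are $x \in B$ and $a \in \Sigma$ such that $e(x a)$ is outside the span of~$e(B)$, add $x a$ to~$B$.
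This happens at most $n$ times, so all words in~$B$ have length at most~$n$.
At the end $e(B)$ spans all vectors~$e(x)$.
For a killing word~$x$ we have $1 - \nu(x) \ne 0$.
So the same holds for some $x \in B$, and for this word $\nu(x) = 0$.
\end{proof}

Whatever packing we start from, the cliques $Z_{j,k}$ fit into its image:

\begin{lemma} \label{lem-extend}
Let $\PP$ be a packing and $1 \le i \le k \le N$.
Then
\[
 \big( \PP a_i \cdots a_k \ \cup \ \{Z_{j,k} : i \le j \le k\} \big) \setminus \{\emptyset\}
\]
is a packing.
\end{lemma}
\begin{proof}
Let $\PP'$ be any packing.
As $a_j$ ends with $y z$, Lemma~\ref{lem-isolate}(c) shows that each member of $\PP' a_j$ is either equal to~$Z$ or apart from~$Z$.
So $\PP' a_j \cup \{Z\}$ is a packing.
Apply this for $j = i, \ldots, k$ in turn.
\end{proof}

We come to the key step.
As long as $Z$ is heavy, the potential~$V$ can be decreased by an amount that is nearly proportional to the number of factors~$a_j$ spent.

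\begin{lemma} \label{lem-variance}
Let $f$ be a weight function with $f(Z) \ge \frac78$.
One can compute in polynomial time a number $m \in \{2, \ldots, N\}$ and a random word~$\omega$ of length at most $m \tau$ such that
\[
 V(\omega f) \ \le \ V(f) - \frac{m}{2^{11} d^2}\,.
\]
\end{lemma}
\begin{proof}
For $X \subseteq Q$ put $\psi(X) := [f(X) - \frac{13}{16}]_+$, and let $\eta := \psi(Z) \ge \frac1{16}$.

We first find a factor of $a_1 \cdots a_N$ along which the values $\psi(Z_{j,k})$ change substantially.
For $l \in \{0, \ldots, d\}$ define a vector $b_l \in \Q^N$ by
\[
 b_l(j) \ := \ \psi\big(Z_{j,\, 2^l \lceil j/2^l \rceil}\big) \qquad (1 \le j \le N)\,.
\]
All entries of~$b_0$ equal~$\eta$.
The cliques $Z_{1,N}, \ldots, Z_{N,N}$ are pairwise disjoint, so at most $n \le N/2$ of them are nonempty.
Hence at least $N/2$ entries of~$b_d$ are zero, and $\lVert b_0 - b_d \rVert \ge \eta \sqrt{N/2}$ in the Euclidean norm.
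By the triangle inequality there is $l < d$ with
\[
 \lVert b_l - b_{l+1} \rVert^2 \ \ge \ \frac{\eta^2 N}{2 d^2}\,.
\]
Put $m := 2^{l+1}$ and cut $\{1, \ldots, N\}$ into $N/m$ intervals of length~$m$.
One of them, say $\{i, \ldots, k'\}$, contributes at least $\eta^2 m/(2 d^2)$ to $\lVert b_l - b_{l+1} \rVert^2$.
Let $k := i + m/2 - 1$.
For $k < j \le k'$ we have $b_l(j) = b_{l+1}(j)$.
For $i \le j \le k$ we have $b_l(j) = \psi(Z_{j,k})$ and $b_{l+1}(j) = \psi(Z_{j,k'})$.
Therefore
\begin{equation} \label{eq-window}
 \sum_{j=i}^{k} \big(\psi(Z_{j,k}) - \psi(Z_{j,k'})\big)^2 \ \ge \ \frac{\eta^2 m}{2 d^2} \ \ge \ \frac{m}{2^9 d^2}\,.
\end{equation}
Such $l$ and~$i$ can be found by trying all possibilities.

Put $w := a_i \cdots a_k$ and $w' := a_{k+1} \cdots a_{k'}$.
Let $\omega$ be $w$ or $w w'$, each with probability~$\frac12$.
Let $\PP$ be any packing, and let $\PP' \supseteq \PP w$ be the packing from Lemma~\ref{lem-extend}.
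By \eqref{eq-expectation} and the convexity of $[\,\cdot\,]_+$,
\begin{align*}
 \sum_{R \in \PP} \big[(\omega f)(R) - \tfrac{13}{16}\big]_+^2
 \ &\le \ \sum_{X \in \PP'} \Big(\frac{\psi(X) + \psi(X w')}{2}\Big)^2 \\
 \ &= \ \frac12 \sum_{X \in \PP'} \psi(X)^2 + \frac12 \sum_{X \in \PP'} \psi(X w')^2 - \frac14 \sum_{X \in \PP'} \big(\psi(X) - \psi(X w')\big)^2\,.
\end{align*}
Both $\PP'$ and $\PP' w'$ are packings, so each of the first two sums is at most~$V(f)$.
The nonempty cliques among $Z_{i,k}, \ldots, Z_{k,k}$ are distinct members of~$\PP'$, and $Z_{j,k} w' = Z_{j,k'}$.
The empty ones contribute nothing to~\eqref{eq-window}.
So the third sum is at least the left-hand side of~\eqref{eq-window}.
As $\PP$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The Killing Word}

Lemmas \ref{lem-sweep} and~\ref{lem-variance} together reduce the bound on all cliques by a constant factor:

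\begin{lemma} \label{lem-round}
Let $f$ be $1$-bounded.
One can compute in polynomial time a sequence of independent random words whose concatenation~$\pi$ has expected length $O(n^3 \log^3 n)$ and is such that $\pi f$ is $\frac{15}{16}$-bounded.
\end{lemma}
\begin{proof}
In the following algorithm, $\sigma$ and~$\omega$ denote the random words that Lemmas \ref{lem-sweep} and~\ref{lem-variance} provide for the current~$f$.
Each update of~$f$ prefixes an independent copy of the random word to~$\pi$, which is initially empty.
\begin{algorithmic}[1]
\FOR{$j = 1, \ldots, 8n$}
\STATE{$f := \sigma f$}
\ENDFOR
\FOR{$j = 1, \ldots, 8n$}
\WHILE{$f(Z) > \frac78$}
\STATE{$f := \omega f$}
\ENDWHILE
\STATE{$f := \sigma f$}
\ENDFOR
\end{algorithmic}
By Lemma~\ref{lem-monotone}, $f$ stays $1$-bounded and $V(f)$ never increases.
For $\gamma \in \{\frac34, \frac78\}$ put
\[
 \theta_j(\gamma) \ := \ \gamma + (1 - \gamma) \Big(1 - \frac1{4n}\Big)^j\,.
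\]
Then $\theta_0(\gamma) = 1$, and $\theta_{j+1}(\gamma)$ arises from $\theta_j(\gamma)$ as $\theta'$ arises from~$\theta$ in Lemma~\ref{lem-sweep}.
Since $(1 - \frac1{4n})^{8n} \le e^{-2} < \frac14$, we have $\theta_{8n}(\frac34) < \frac{13}{16}$ and $\theta_{8n}(\frac78) < \frac{15}{16}$.

Initially $L_1(f) = 0$.
By Lemma~\ref{lem-sweep}(a), after $j$ iterations of the first loop we have $L_{\theta_j(3/4)}(f) \le j/(8G)$.
So when the first loop ends, $L_{13/16}(f) \le n/G$.
As $f$ is $1$-bounded, it follows that
\[
 V(f) \ \le \ n/G\,.
\]
The potential~$V$ is nonnegative.
Hence the numbers~$m$ from all applications of Lemma~\ref{lem-variance} add up to at most $2^{11} d^2 n/G$.
In particular, the algorithm terminates after $O(n \log^2 n)$ updates.
By~\eqref{eq-tau}, the words~$\omega$ have total length at most
\[
 2^{11} d^2 \frac{n}{G} \tau \ \in \ O(n^3 \log^3 n)\,.
\]
The $16n$ words~$\sigma$ have total expected length $O(n^3 \log^2 n)$.

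We claim that after $j$ iterations of the second for-loop $f$ is $\theta_j(\frac78)$-bounded.
This holds for $j = 0$.
The while-loop preserves the bound and ends with $f(Z) \le \frac78$.
So Lemma~\ref{lem-sweep}(b) with $\gamma = \frac78$ gives the claim for $j+1$.
For $j = 8n$ we obtain that $f$ is $\frac{15}{16}$-bounded.

Finally, each of the random words has polynomially many outcomes, and all probabilities are integer multiples of $1/(2 G n \cdot n!)$.
So the numbers that occur have polynomial bit size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-killing}]
Let $\one$ be the weight function with constant value~$1$.
Then $\frac1n \one$ is $1$-bounded.
Starting from it, apply Lemma~\ref{lem-round} $k$ times, and multiply the weight function by~$\frac{16}{15}$ after each application.
Here $k \in O(\log n)$ is the least integer with $n^2 (\frac{15}{16})^k \le \frac12$.
The bit size grows by a polynomial additive amount in each application.

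We obtain a concatenation $\pi = \pi_1 \cdots \pi_t$ of polynomially many independent random words such that $\pi \one$ is $n (\frac{15}{16})^k$-bounded and
\[
 \Lambda \ := \ 1 + \E |\pi| \ \in \ O(n^3 \log^4 n)\,.
\]
Let $S(w) \in \N$ be the sum of the entries of~$M(w)$.
Singletons are cliques, so $\E[S(\pi)] = (\pi \one)(Q) \le n^2 (\frac{15}{16})^k \le \frac12$.
Hence
\begin{equation} \label{eq-final}
 \E \Big[ S(\pi) + \frac{|\pi|}{2 \Lambda} \Big] \ < \ 1\,.
\end{equation}

Now fix the outcomes of $\pi_1, \ldots, \pi_t$ one after another, each time so that the conditional expectation in~\eqref{eq-final} does not increase.
By independence, this conditional expectation can be computed in polynomial time: we multiply the matrices of the fixed factors and the matrices $\E[M(\pi_i)]$ of the others, and we add up the expected lengths.
We end with a word~$w$ such that $S(w) + |w|/(2 \Lambda) < 1$.
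Thus $M(w) = 0$ and $|w| < 2 \Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}} \label{sec-main}

It remains to pass from UFAs to matrices.
We follow~\cite{KM} and include the argument for completeness.
Let $M : \Sigma^* \to \N^{n \times n}$ be the morphism associated with~$\M$.
Write $p \to q$ if $M(w)(p,q) > 0$ for some word~$w$.

\subsection{Strongly Connected} \label{sub-sc}

Suppose that $p \to q$ for all $p,q$.
If $M(w)(p,q) \ge 2$, choose $u$ with $M(u)(q,p) \ge 1$.
Then $M((w u)^k)(p,p) \ge 2^k$ for all~$k$, which is impossible as $\rho(\M) \le 1$.
So $M$ describes a strongly connected UFA.

If $n = 1$, then either the empty word or a single letter has minimum rank.
Let $n \ge 2$.
By \cite[Section~2]{KM}, for $\M \subseteq \N^{n \times n}$ with $\rho(\M) \le 1$ one can decide in polynomial time whether $0 \in \MM$.
If it is, we apply Theorem~\ref{thm-killing}, and otherwise Theorem~\ref{thm-rank}.
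In all cases we obtain a minimum-rank word of length at most $c\, n^3 \log^4(n+1)$, for a suitable absolute constant~$c$.

\subsection{Not Necessarily Strongly Connected}

Let $Q_1, \ldots, Q_h$ be the strongly connected components of~$\to$, ordered so that all matrices $M(w)$ are block upper triangular.
Put $n_i := |Q_i|$.
The diagonal block $M_i(w)$ that belongs to~$Q_i$ defines a strongly connected morphism~$M_i$ with joint spectral radius at most~$1$.
Let $r_i$ be its minimum rank.
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.
So every $M(w)$ has rank at least $r_1 + \cdots + r_h$.

By Section~\ref{sub-sc} we can compute words~$w_i$ such that $M_i(w_i)$ has rank~$r_i$ and
\[
 |w_1 \cdots w_h| \ \le \ \sum_{i=1}^h c\, n_i^3 \log^4 (n_i+1) \ \le \ c\, n^3 \log^4 (n+1)\,.
\]
We show that $M(w_1 \cdots w_h)$ has rank at most $r_1 + \cdots + r_h$.

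Let $U_i \subseteq \Q^n$ be the space of row vectors that are supported on $Q_i \cup \cdots \cup Q_h$, and let $U_{h+1} := \{0\}$.
These spaces are invariant under all matrices~$M(w)$, and $M(w_i)$ acts on $U_i/U_{i+1}$ as $M_i(w_i)$.
So there is a space~$F_i$ of dimension at most~$r_i$ with $U_i M(w_i) \subseteq F_i + U_{i+1}$.
Put $E_0 := \{0\}$ and $E_i := E_{i-1} M(w_i) + F_i$.
By induction on~$i$,
\[
 \Q^n M(w_1 \cdots w_i) \ \subseteq \ E_i + U_{i+1}
 \qquad \text{and} \qquad
 \dim E_i \ \le \ r_1 + \cdots + r_i\,.
\]
For $i = h$ this is the required bound on the rank, and Theorem~\ref{thm-main} is proved. \qed

\end{document}
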